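\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[letterpaper,total={6in, 8.5in},top=1.3in]{geometry}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremMain}{Theorem~\ref{thm:main}}
\newtheorem*{TheoremTrans}{Theorem~\ref{thm:trans}}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wM}{\widetilde{M}}

\begin{document}
\title[Anosov thermostats with conjugate points]{Anosov Thermostats, Conjugate Points and Transitivity}
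\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed Riemannian manifold of dimension at least three with Anosov geodesic flow carries Anosov Gaussian thermostats which have conjugate points and whose weak bundles are not transversal to the vertical bundle. This answers a question of Dairbekov and Paternain in the negative, and shows that Klingenberg's theorem does not extend to Weyl connections. The external field can be chosen arbitrarily small and supported in any given open set. We also prove, with no transversality assumption, that an Anosov Gaussian thermostat is orbit equivalent to the geodesic flow whenever the sectional curvature is at most $-1$ and the external field has norm less than $1$.
\end{abstract}

\maketitle

\section{Introduction}

We construct Anosov Gaussian thermostats with conjugate points. Let $(M,g)$ be a closed connected Riemannian $n$-manifold and $E$ a smooth vector field on $M$, the \textit{external field}. The \textit{Gaussian thermostat} of $E$ is the flow $\phi$ on the unit tangent bundle $SM$ whose orbits are the velocity curves of the unit speed solutions of
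\begin{equation}\label{eq:thermostat}
\frac{D\dot c}{dt}=E-\langle E,\dot c\rangle\,\dot c.
\end{equation}
For $E=0$ this is the geodesic flow. In general $\phi$ is reversible but need not preserve a volume form, and for this reason it is used to model systems out of equilibrium~\cite{Ru}. Wojtkowski~\cite{W2} observed that the solutions of~\eqref{eq:thermostat} are, up to parametrisation, the geodesics of the Weyl connection determined by $g$ and the $1$-form $\theta$ dual to $E$.

An Anosov geodesic flow has no conjugate points, and its weak stable and unstable bundles $\W^s,\W^u$ are transversal to the vertical bundle $\V$ of $SM\to M$. This is Klingenberg's theorem~\cite{Kl}; see~\cite{An,Ma2,AM} for complete proofs. It was extended to convex Hamiltonian systems in~\cite{PP}, and to Gaussian thermostats on surfaces by Dairbekov and Paternain~\cite{DP1}. They used transversality to prove that an Anosov Gaussian thermostat on a surface produces entropy unless $\theta$ is exact. In~\cite[\S 5]{DP2} they indicate how the symplectic arguments can be adapted when $\theta$ is closed, and they ask whether the weak bundles of an Anosov Gaussian thermostat are always transversal to $\V$ when $n\geqslant 3$. Jane and Paternain~\cite{JP} name this as the key obstacle to extending their injectivity theorem for the X-ray transform beyond surfaces. More recently, transversality and the absence of conjugate points appear as hypotheses in the work of Mu\~noz-Thon and Richardson~\cite{MR} on the normal operator of a thermostat. We show that both properties can fail:

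\begin{TheoremMain}
Let $(M,g)$ be a closed manifold of dimension $n\geqslant 3$ with Anosov geodesic flow and put $p=\lfloor (n-1)/2\rfloor$. Let $U\subset M$ be open and non-empty, $N\geqslant 2$, $\alpha\in(0,1)$ and $\eps>0$. Then there is a smooth vector field $E$ supported in $U$, with $\|E\|_{C^\alpha}<\eps$, whose Gaussian thermostat is Anosov and has a trajectory $\gamma$ with times $t_1<\dots<t_N$ such that
\begin{itemize}
\item[(i)] any two of the times $t_j$ are conjugate along $\gamma$, with multiplicity $2p$;
\item[(ii)] $\dim(\W^u\cap\V)=2p$ at each $\dot\gamma(t_j)$, and $\dim(\W^s\cap\V)=2p$ at each $-\dot\gamma(t_j)$.
\end{itemize}
\end{TheoremMain}

For $n$ odd, the weak bundles thus contain the whole vertical space at some points. The H\"older norm cannot be replaced by the $C^1$ norm, because transversality is a $C^1$-open condition on $E$.

The force in~\eqref{eq:thermostat} is determined by a vector field on $M$, so it cannot be localised in $SM$: a change of $E$ near a point acts on the orbits passing by in all directions. We deal with this in Theorem~\ref{thm:realise}. It says that the Jacobi equation along a suitable geodesic segment may be changed by an arbitrarily large amount, keeping the flow Anosov, provided the new equation is joined to the old one by a path of equations without bounded solutions. The external field runs through this path as a slowly varying function of the logarithm of the distance to the segment. In the limit, a passing orbit then sees a single equation of the path. It remains to find a path that ends at an equation with conjugate points. After a change of gauge this becomes a Sturm--Liouville problem. For $n\geqslant 3$ the curl of $E$ allows the spectral parameter to be complex, and so the path can go around the eigenvalues.

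The question whether every Anosov Gaussian thermostat is transitive is also raised in~\cite[\S 5]{DP2}. As explained there, results of Ghys~\cite{Gh} give transitivity when $M$ supports an Anosov geodesic flow and the weak bundles are transversal to $\V$. In view of Theorem~\ref{thm:main} one needs an argument that avoids transversality. We give one under a bound on $E$ which involves no derivatives:

\begin{TheoremTrans}
Let $(M,g)$ be a closed manifold of dimension $n\geqslant 3$ with sectional curvature at most $-1$, and suppose $|E|<1$ everywhere. If the Gaussian thermostat of $E$ is Anosov, then it is topologically orbit equivalent to the geodesic flow of $g$. In particular, it is transitive.
\end{TheoremTrans}

We do not decide transitivity for arbitrary external fields. Nor do we decide the remaining problem of~\cite[\S 5]{DP2}, which concerns entropy production.

Our methods have several precedents. Theorem~\ref{thm:realise} is a perturbation result in the tradition of Franks' lemma, of which Latosinski and Pujals~\cite{LP} gave a version for Gaussian thermostats. The idea of following a \textit{path} of linear cocycles, so that a property holding along the path survives the perturbation, is due to Gourmelon~\cite{Go}, who used it for invariant manifolds of periodic points of diffeomorphisms. The detection of hyperbolicity through the absence of bounded solutions goes back to Eberlein~\cite{Eb}, Sacker--Sell~\cite{SS} and Ma\~n\'e~\cite{Ma1}. The proof of Theorem~\ref{thm:trans} combines the comparison of orbits with geodesics, as in~\cite{Gh}, with a count of periodic orbits modelled on the work of Franks~\cite{Fr} and Manning~\cite{Man} on Anosov diffeomorphisms of tori.

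\section{Preliminaries on Gaussian thermostats}

All manifolds are connected, and all metrics and external fields are of class $C^\infty$. We write $m=n-1$, $\pi:SM\to M$ for the footpoint projection, $\V=\ker d\pi$, and $F$ for the generator of $\phi$. A \textit{trajectory} is a unit speed solution $c:\R\to M$ of~\eqref{eq:thermostat}. If $c(t)$ is a trajectory, so is $c(-t)$. Hence the flip $v\mapsto -v$ conjugates $\phi_t$ to $\phi_{-t}$.

\subsection{The linearised flow}
Let $J$ be the variation field of a family of trajectories through $c$ and let $W=DJ/dt$, which is orthogonal to $\dot c$. Denote by ${}^\perp$ the component orthogonal to $\dot c$, and by a prime the normal covariant derivative $(D/dt)^\perp$. Differentiating~\eqref{eq:thermostat} gives
\[
W'=-R(J,\dot c)\dot c+(\nabla_JE)^\perp-\langle E,\dot c\rangle W.
\]
The pair $(J,W)$ describes an orbit of $d\phi_t$, and $F$ corresponds to $(\dot c,E^\perp)$. Write
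\[
(J,W)=f\,(\dot c,E^\perp)+(y,z),\qquad y,z\perp\dot c.
\]
Then $\dot f=\langle E,y\rangle$ and $(E^\perp)'=(\nabla_{\dot c}E)^\perp-\langle E,\dot c\rangle E^\perp$, so we obtain the \textit{Jacobi equation}
\begin{equation}\label{eq:jacobi}
y'=z,\qquad z'=-R(y,\dot c)\dot c+(\nabla_yE)^\perp-\langle E,y\rangle E^\perp-\langle E,\dot c\rangle z.
\end{equation}
The coordinates $(y,z)$ identify $\Q=TSM/\R F$ with the bundle with fibres $v^\perp\oplus v^\perp$, which does not depend on $E$. Under this identification, the cocycle $\Psi_t$ induced on $\Q$ by $d\phi_t$ is the solution operator of~\eqref{eq:jacobi}, and $\V$ maps isomorphically onto $\{y=0\}$.

\begin{Definition}
Two times $t_1\neq t_2$ are \textit{conjugate} along a trajectory $c$ if~\eqref{eq:jacobi} has a non-trivial solution with $y(t_1)=0$ and $y(t_2)=0$. The dimension of the space of such solutions is the \textit{multiplicity}.
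\end{Definition}

For $t_1<t_2$, this says that the exponential map $tv\mapsto\pi(\phi_t(v))$ at $c(t_1)$ is singular at $(t_2-t_1)\dot c(t_1)$.

\subsection{Hyperbolicity and bounded solutions}
The cocycle is \textit{hyperbolic} if there is a continuous invariant splitting $\Q=\Q^s\oplus\Q^u$ such that $\Psi_t|_{\Q^s}$ and $\Psi_{-t}|_{\Q^u}$ decay at a uniform exponential rate as $t\to\infty$. This holds if and only if $\phi$ is Anosov~\cite[Proposition 5.1]{W1}. The weak bundles $\W^{s,u}\subset TSM$ are then the preimages of $\Q^{s,u}$. The flip interchanges them, so both have rank $n$, and transversality to $\V$ means $\W^{s,u}\cap\V=0$.

The next lemma is a version with parameters of the criterion in~\cite{SS,Ma1}. We include the short proof.

\begin{Lemma}\label{lem:criterion}
Let $E_s$, $s\in[0,1]$, be a smooth family of external fields such that the thermostat of $E_0$ is Anosov. Suppose that, for every $s$ and along every trajectory of $E_s$, the only solution $(y,z)$ of~\eqref{eq:jacobi} which is bounded on $\R$ is zero. Then the thermostat of every $E_s$ is Anosov.
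\end{Lemma}

\begin{proof}
Regard $\Psi_t$ as a single cocycle over $[0,1]\times SM$. Every non-zero vector has an unbounded orbit. By compactness of the unit sphere bundle there is $T>0$ with
\[
\max_{|t|\leqslant T}|\Psi_t\xi|\geqslant 2|\xi|\qquad\text{for all }\xi.
\]
Let $\mathcal S$ and $\mathcal U$ be the sets of vectors with bounded forward and bounded backward orbit, respectively. For $\xi\in\mathcal S$ the function $\mu(t)=\sup_{\tau\geqslant t}|\Psi_\tau\xi|$ satisfies $\mu(t+T)\leqslant \mu(t)/2$. It follows that $\mu(0)=\max_{0\leqslant t\leqslant T}|\Psi_t\xi|$, and then that
\[
|\Psi_t\xi|\leqslant C\,2^{-t/T}|\xi|\qquad\text{for }t\geqslant 0,
\]
with $C$ independent of $\xi\in\mathcal S$. In particular $\mathcal S$ is closed. The same argument applies to $\mathcal U$ in backward time.

The fibres of $\mathcal S$ and $\mathcal U$ are subspaces with trivial intersection. Since both sets are closed, the dimensions of these subspaces are upper semicontinuous. Moreover, the cocycle of $E_s$ is hyperbolic exactly when $\dim\mathcal S+\dim\mathcal U\geqslant 2m$ at every point of $\{s\}\times SM$, the continuity of the splitting being again a consequence of closedness. So the set of $s$ for which the thermostat is Anosov is closed. It is also open and contains $0$.
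\end{proof}

\section{Prescribing the Jacobi equation along a geodesic}\label{sec:realise}

In this section and the next we assume that the geodesic flow of $g$ is Anosov. Given a unit speed geodesic $\gamma:\R\to M$, we choose a parallel orthonormal frame $e_1,\dots,e_m$ of $\dot\gamma^\perp$. We let $R(t)$ be the symmetric matrix of $R(\cdot,\dot\gamma)\dot\gamma$ in this frame, and we use the Fermi map
\[
\Phi(t,x)=\exp_{\gamma(t)}\Big(\sum_i x_ie_i(t)\Big),\qquad (t,x)\in\R\times\R^m.
\]
We first pick a geodesic which visits a small tube only once.

\begin{Lemma}\label{lem:tube}
Let $U\subset M$ be open and non-empty. There are a unit speed geodesic $\gamma$ and $\ell,r>0$ such that $\Phi$ maps $\{|t|<2\ell,\ |x|<r\}$ diffeomorphically onto an open set $O\subset U$, and $\gamma(t)\notin O$ for $|t|\geqslant 2\ell$.
\end{Lemma}

\begin{proof}
The geodesic flow is a transitive Anosov flow, so the points homoclinic to a given closed orbit are dense in $SM$. Hence there is a non-closed geodesic $\gamma$ which meets $U$ and is asymptotic in both directions to a closed geodesic $\gamma_0$. It is never tangent to $\gamma_0$, and it has no self-tangencies. Thus there are only countably many $t$ for which $\gamma(t)$ lies on $\gamma_0$ or is a multiple point of $\gamma$. We shift time so that $0$ is not one of them and $\gamma(0)\in U$.

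Choose $\ell_0>0$ such that $\Phi$ is an embedding on $\{|t|<\ell_0,\ |x|<\ell_0\}$. The union of $\gamma_0$ and $\gamma(\{|t|\geqslant\ell_0\})$ is a closed set which misses $\gamma(0)$. It suffices to take $2\ell,r<\ell_0$ so small that $O$ lies in $U$ and avoids this set.
\end{proof}

We fix $\gamma,\ell,r$ and $O$ as in the lemma.

\begin{Definition}
A smooth map $A:\R\to\mathfrak{gl}(m,\R)$ which vanishes for $|t|\geqslant\ell$ is \textit{admissible} if
\begin{equation}\label{eq:model}
\ddot y+R(t)y=A(t)y
\end{equation}
has no non-trivial solution with $y$ and $\dot y$ bounded on $\R$.
\end{Definition}

The map $A=0$ is admissible, since the geodesic flow is Anosov.

\begin{Theorem}\label{thm:realise}
Let $A_s$, $s\in[0,1]$, be a smooth path of admissible maps with $A_0=0$. For all $\alpha\in(0,1)$ and $\eps>0$ there is a smooth vector field $E$ supported in $O$, with $\|E\|_{C^\alpha}<\eps$, such that
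\begin{itemize}
\item[(i)] the thermostat of $E$ is Anosov, and is joined to the geodesic flow by a path of Anosov Gaussian thermostats;
\item[(ii)] $\gamma$ is a trajectory of $E$, and the Jacobi equation along $\gamma$ is $\ddot y+Ry=A_1y$ on all of $\R$.
\end{itemize}
\end{Theorem}

\begin{proof}
Fix a smooth function $\beta:\R\to[0,1]$ with $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$. For $0<\delta<r/2$ and $s\in[0,1]$ put
\[
\sigma_{\delta,s}(x)=s\,\beta(-\delta\log|x|),\qquad \sigma_{\delta,s}(0)=s.
\]
This function is smooth. It equals $s$ for $|x|\leqslant e^{-2/\delta}$, it vanishes for $|x|\geqslant e^{-1/\delta}$, and it satisfies $|x|\,|d\sigma_{\delta,s}|\leqslant\delta\sup|\beta'|$. In the Fermi coordinates on $O$ define
\[
E_{\delta,s}(t,x)=\sum_i\big(A_{\sigma_{\delta,s}(x)}(t)\,x\big)_i\,\frac{\partial}{\partial x_i},
\]
and extend it by zero to $M$. This vector field is smooth jointly with the parameter $s$, and $E_{\delta,0}=0$. On its support we have $|t|\leqslant\ell$ and $|x|\leqslant e^{-1/\delta}\leqslant\delta$. Therefore, in the coordinate frame $(\partial_t,\partial_x)$,
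\begin{equation}\label{eq:estimates}
|E_{\delta,s}|\leqslant C|x|,\qquad
\left|\nabla E_{\delta,s}-\begin{pmatrix}0&0\\0&A_{\sigma_{\delta,s}(x)}(t)\end{pmatrix}\right|\leqslant C\delta.
\end{equation}
Here and below, $C$ denotes constants independent of $\delta$ and $s$. As $\delta\to0$ the fields tend to zero uniformly and stay bounded in $C^1$, so they tend to zero in $C^\alpha$.

By Lemma~\ref{lem:tube}, the field $E_{\delta,1}$ vanishes along the whole of $\gamma$, and the matrix of $y\mapsto(\nabla_yE_{\delta,1})^\perp$ at $\gamma(t)$ is exactly $A_1(t)$ for every $t\in\R$. So $E=E_{\delta,1}$ satisfies (ii). By Lemma~\ref{lem:criterion}, it satisfies (i) once we have shown the following: \textit{if $\delta$ is small enough, then for no $s\in[0,1]$ does the Jacobi equation of $E_{\delta,s}$ have a non-trivial bounded solution.}

Suppose this is false. Then there are $\delta_k\to0$, $s_k\in[0,1]$, trajectories $c_k$ of $E_k:=E_{\delta_k,s_k}$, and non-trivial bounded solutions $(y_k,z_k)$ of~\eqref{eq:jacobi} along them. We write $\tau$ for the time along $c_k$. After shifting time and rescaling,
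\[
|(y_k,z_k)(0)|=1,\qquad |(y_k,z_k)(\tau)|\leqslant 2\quad\text{for all }\tau.
\]
We pass to subsequences without further mention. Since $E_k\to0$ uniformly, $c_k$ converges in $C^1$ on compact intervals to a geodesic $c$. Choose orthonormal frames of $\dot c_k^\perp$ which are parallel for the normal covariant derivative. They converge to a parallel frame along $c$. In these frames~\eqref{eq:jacobi} reads
\begin{equation}\label{eq:approx}
\dot y_k=z_k,\qquad \dot z_k=(D_k-R_c)\,y_k+o(1),
\end{equation}
where $R_c$ is the curvature matrix along $c$, $D_k(\tau)$ is the matrix of $y\mapsto(\nabla_yE_k)^\perp$, and the error tends to zero uniformly on compact intervals. The $D_k$ are uniformly bounded by~\eqref{eq:estimates}. Hence $(y_k,z_k)$ converges locally uniformly to a bounded pair $(y,z)$ which is not identically zero. If $D_k\to D$ almost everywhere, then dominated convergence in the integrated form of~\eqref{eq:approx} gives
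\begin{equation}\label{eq:limit}
z=\dot y,\qquad \ddot y+R_cy=Dy.
\end{equation}
We now determine $D$. The supports of the $E_k$ shrink into $K=\gamma([-\ell,\ell])$, so $D_k(\tau)\to0$ whenever $c(\tau)\notin K$.

Suppose first that $c$ is not of the form $\gamma(\pm\tau+\tau_0)$. Then $c$ is nowhere tangent to $\gamma$, so it meets $K$ at a discrete set of times. Thus $D=0$, and $y$ is a non-trivial bounded normal Jacobi field of $g$. This is impossible, because the geodesic flow is Anosov.

In the remaining case we reverse time if necessary, translate it by a fixed amount, and multiply the frames by a fixed orthogonal matrix. We may thus assume that $c=\gamma$ and that the limit frame is $e_1,\dots,e_m$. For $|\tau|>\ell$ we have $\gamma(\tau)\notin K$, so $D_k(\tau)\to0$. For $|\tau|\leqslant\ell$ and $k$ large we can write $c_k(\tau)=\Phi(t_k(\tau),x_k(\tau))$, where $(t_k(\tau),x_k(\tau))\to(\tau,0)$ uniformly. By~\eqref{eq:estimates},
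\begin{equation}\label{eq:Dk}
D_k(\tau)=A_{\sigma_k(\tau)}(\tau)+o(1),\qquad \sigma_k(\tau):=\sigma_{\delta_k,s_k}(x_k(\tau)).
\end{equation}
We claim that $\sigma_k$ converges almost everywhere on $[-\ell,\ell]$ to a constant $s_*\in[0,1]$.

Dropping the index $k$, the $x$-components of~\eqref{eq:thermostat} are
\[
\ddot x_i=-\Gamma^i_{tt}\,\dot t^{\,2}-2\sum_j\Gamma^i_{tj}\,\dot t\,\dot x_j-\sum_{j,l}\Gamma^i_{jl}\,\dot x_j\dot x_l+E^i-\langle E,\dot c\rangle\,\dot x_i.
\]
The symbols $\Gamma^i_{tt}$ vanish on $\{x=0\}$, since $\gamma$ is a geodesic. Together with the first estimate in~\eqref{eq:estimates}, this gives
\[
|\ddot x_k|\leqslant C\,(|x_k|+|\dot x_k|)\qquad\text{on }[-\ell,\ell].
\]
Put $\rho_k=|x_k(0)|+|\dot x_k(0)|$. Gronwall's inequality yields
\[
C^{-1}\rho_k\leqslant|x_k|+|\dot x_k|\leqslant C\rho_k\qquad\text{on }[-\ell,\ell].
\]
If $\rho_k=0$ for infinitely many $k$, then $x_k\equiv0$ and $\sigma_k\equiv s_k$ for these $k$, and the claim follows. Otherwise the functions $w_k=x_k/\rho_k$ are bounded in $C^2$. So they converge in $C^1$ to a function $w$ with $|w|+|\dot w|\geqslant C^{-1}$. Such a function has only finitely many zeros. If $w(\tau)\neq0$, then
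\[
\big|\sigma_k(\tau)-s_k\,\beta(-\delta_k\log\rho_k)\big|\leqslant\delta_k\,\sup|\beta'|\,\big|\log|w_k(\tau)|\big|\longrightarrow0.
\]
The numbers $s_k\,\beta(-\delta_k\log\rho_k)\in[0,1]$ do not depend on $\tau$, and we may assume that they converge. This proves the claim.

By~\eqref{eq:Dk} we now have $D_k\to A_{s_*}$ almost everywhere on $\R$. Then~\eqref{eq:limit} contradicts the admissibility of $A_{s_*}$.
\end{proof}

\section{Conjugate points and the weak bundles}

We now look for a path of admissible maps which ends at an equation with conjugate points. It is convenient to put $B=A-R$, so that~\eqref{eq:model} becomes $\ddot y=By$, with $B=-R$ for $|t|\geqslant\ell$. We call $B$ admissible when $A$ is.

By Klingenberg's theorem and~\cite{Eb}, the bundles $\Q^{u,s}$ of the geodesic flow are given along $\gamma$ by $z=U^{u,s}(t)y$. Here $U^{u}$ and $U^{s}$ are symmetric solutions of $\dot U+U^2+R=0$, and $U^u-U^s$ is positive definite. A solution of $\ddot y=By$ is therefore bounded in the past, respectively in the future, if and only if
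\begin{equation}\label{eq:bc}
\dot y(-\ell)=U^u(-\ell)\,y(-\ell),\qquad\text{respectively}\qquad \dot y(\ell)=U^s(\ell)\,y(\ell).
\end{equation}

\subsection{Reduction to a scalar problem}
The matrices $R$ and $U^{u,s}$ need not commute with any complex structure. We first remove them from the problem. Put $a=\ell/2$.

\begin{Lemma}\label{lem:gauge}
There is a symmetric map $B_*$, joined to $-R$ by a smooth path of admissible maps, such that $B_*=\Id$ on $[-a,a]$ and the following holds. If $B=B_*$ outside $(-a,a)$, then a solution of $\ddot y=By$ is bounded in the past if and only if $\dot y(-a)=y(-a)$, and bounded in the future if and only if $\dot y(a)=-y(a)$.
\end{Lemma}

\begin{proof}
Choose a smooth symmetric matrix function $P$ on $[-\ell,-a]\cup[a,\ell]$ which equals $U^u$ near $-\ell$, $\Id$ near $-a$, $-\Id$ near $a$, and $U^s$ near $\ell$. Define $B_*=\dot P+P^2$ on these two intervals, $B_*=\Id$ on $[-a,a]$, and $B_*=-R$ for $|t|\geqslant\ell$. Then $B_*$ is smooth and symmetric. On the two intervals, a solution of $\ddot y=B_*y$ satisfies
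\[
\frac{d}{dt}(\dot y-Py)=-P(\dot y-Py).
\]
So the conditions~\eqref{eq:bc} are equivalent to the stated conditions at $\mp a$.

To construct the path, consider for symmetric $B$ the quadratic form
\[
I_B(y)=\int_{-\ell}^{\ell}\big(|\dot y|^2+\langle By,y\rangle\big)\,dt+\langle U^uy,y\rangle(-\ell)-\langle U^sy,y\rangle(\ell).
\]
Integration by parts and~\eqref{eq:bc} show that $I_B$ vanishes on bounded solutions. Thus $B$ is admissible if $I_B$ is positive definite. We evaluate $I_B$ using the variable $\dot y-Sy$, for a symmetric matrix function $S$. This is the matrix form of the gauge transformation applied to thermostats on surfaces in~\cite[\S 3]{MP}. We have
\[
|\dot y|^2+\langle By,y\rangle=|\dot y-Sy|^2+\big\langle(B-\dot S-S^2)y,y\big\rangle+\frac{d}{dt}\langle Sy,y\rangle.
\]
Taking $S=U^u$ for $B=-R$, and $S=P$ for $B=B_*$, we obtain
\begin{align*}
I_{-R}(y)&=\int_{-\ell}^{\ell}|\dot y-U^uy|^2\,dt+\big\langle(U^u-U^s)y,y\big\rangle(\ell),\\
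I_{B_*}(y)&=\int_{a\leqslant|t|\leqslant\ell}|\dot y-Py|^2\,dt+\int_{-a}^{a}\big(|\dot y|^2+|y|^2\big)\,dt+|y(-a)|^2+|y(a)|^2.
\end{align*}
Both forms are positive definite. Since $I_B$ is affine in $B$, the straight segment from $-R$ to $B_*$ consists of admissible maps.
\end{proof}

\subsection{Going around the spectrum}
Fix a smooth function $q\geqslant0$ with support in $(-a,a)$ which is not identically zero. We call $\zeta\in\C$ an \textit{eigenvalue} if the problem
\begin{equation}\label{eq:SL}
\ddot u=(1-\zeta q)\,u,\qquad \dot u(-a)=u(-a),\qquad \dot u(a)=-u(a)
\end{equation}
has a non-trivial solution $u:[-a,a]\to\C$. We let $u_\zeta$ be the solution of the differential equation with $u_\zeta(-a)=\dot u_\zeta(-a)=1$.

\begin{Lemma}\label{lem:SL}
The eigenvalues form a closed discrete subset of $\C$ contained in $(0,\infty)$.
\end{Lemma}

\begin{proof}
Multiplying~\eqref{eq:SL} by $\bar u$ and integrating gives
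\[
\int_{-a}^a\big(|\dot u|^2+|u|^2\big)\,dt+|u(-a)|^2+|u(a)|^2=\zeta\int_{-a}^aq\,|u|^2\,dt,
\]
so every eigenvalue is real and positive. The eigenvalues are the zeros of the entire function $\zeta\mapsto\dot u_\zeta(a)+u_\zeta(a)$, which is therefore not identically zero.
\end{proof}

We can now prove the first result stated in the introduction.

\begin{Theorem}\label{thm:main}
Let $(M,g)$ be a closed manifold of dimension $n\geqslant 3$ with Anosov geodesic flow and put $p=\lfloor (n-1)/2\rfloor$. Let $U\subset M$ be open and non-empty, $N\geqslant 2$, $\alpha\in(0,1)$ and $\eps>0$. Then there is a smooth vector field $E$ supported in $U$, with $\|E\|_{C^\alpha}<\eps$, whose Gaussian thermostat is Anosov and has a trajectory $\gamma$ with times $t_1<\dots<t_N$ such that
\begin{itemize}
\item[(i)] any two of the times $t_j$ are conjugate along $\gamma$, with multiplicity $2p$;
\item[(ii)] $\dim(\W^u\cap\V)=2p$ at each $\dot\gamma(t_j)$, and $\dim(\W^s\cap\V)=2p$ at each $-\dot\gamma(t_j)$.
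\end{itemize}
\end{Theorem}

\begin{proof}
Identify $\R^m$ with $\C^p\oplus\R^{m-2p}$, and note that $p\geqslant1$. For $\zeta\in\C$, let $Z_\zeta$ be the real linear map which is multiplication by $\zeta$ on the first summand and zero on the second. Put
\[
B_\zeta=B_*-q\,Z_\zeta.
\]
On $[-a,a]$ the equation $\ddot y=B_\zeta y$ decouples. Each complex coordinate solves $\ddot u=(1-\zeta q)u$, and the real coordinate, if there is one, solves $\ddot u=u$. By Lemma~\ref{lem:gauge}, the coordinates of a bounded solution satisfy the boundary conditions in~\eqref{eq:SL}. Since $0$ is not an eigenvalue, $B_\zeta$ is admissible whenever $\zeta$ is not an eigenvalue.

The function $q$ has a positive lower bound on some interval. By Sturm comparison and Lemma~\ref{lem:SL}, we can choose $\mu>0$ which is not an eigenvalue and is so large that every real solution of $\ddot u=(1-\mu q)u$ has at least $N$ zeros in $(-a,a)$. Let $\zeta$ run from $0$ to $\mu$ along a semicircle in the upper half-plane. By Lemma~\ref{lem:SL} it meets no eigenvalue. We join this path to the one from Lemma~\ref{lem:gauge} and reparametrise it to be stationary near the junction. The result is a smooth path of admissible maps from $-R$ to $B_\mu$.

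Theorem~\ref{thm:realise} now gives a field $E$ with the required support and size. Its thermostat is Anosov, and its Jacobi equation along $\gamma$ is $\ddot y=B_\mu y$.

Let $t_1<\dots<t_N$ be zeros of $u_\mu$ in $(-a,a)$. On $[-a,a]$, the solutions vanishing at two of these times are exactly those of the form $y=(u_\mu\,y_0,0)$ with $y_0\in\C^p$. This proves (i). Along $\gamma$, the bundle $\Q^u$ consists of the solutions which are bounded in the past. By Lemma~\ref{lem:gauge} these are given on $[-a,a]$ by
\[
y(t)=\big(u_\mu(t)\,y_0,\;e^{t+a}\,y_1\big),\qquad (y_0,y_1)\in\C^p\oplus\R^{m-2p}.
\]
Such a solution vanishes at $t_j$ if and only if $y_1=0$. Thus $\dim(\W^u\cap\V)=2p$ at $\dot\gamma(t_j)$. The flip preserves $\V$ and maps $\W^u$ to $\W^s$, which gives the rest of (ii).
\end{proof}

The determinants involved in these examples have zeros of even order, which a perturbation might remove. A small modification makes the failure robust.

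\begin{Corollary}
Let $(M,g)$ be as in Theorem~\ref{thm:main}. There is a non-empty $C^1$-open set of smooth external fields whose thermostats are Anosov, have conjugate points, and have neither weak bundle everywhere transversal to $\V$.
\end{Corollary}

\begin{proof}
Choose $\mu'>\mu$ such that $[\mu,\mu']$ contains no eigenvalue. Continue the path above by increasing the first diagonal entry of $Z_\mu$ from $\mu$ to $\mu'$. The equation decouples into real scalar problems, so it stays admissible. Apply Theorem~\ref{thm:realise} to the longer path.

Let $Y$ be the matrix solution along $\gamma$ with $Y(-a)=\dot Y(-a)=\Id$. Its columns span $\Q^u$, and on $[-a,a]$ its determinant is a positive function times $u_{\mu'}u_\mu^{2p-1}$. By Sturm comparison the first zero of $u_{\mu'}$ comes strictly before that of $u_\mu$. Hence $\det Y$ changes sign. The same reasoning applies on $(-a,a)$ to the matrix solution with $Y(-a)=0$ and $\dot Y(-a)=\Id$.

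The Anosov property is open, and the trajectories, the cocycle and $\Q^u$ depend continuously on $E$ in the $C^1$ topology. So both sign changes persist for nearby fields. The first produces a non-zero vertical vector in $\W^u$, and by the flip one in $\W^s$. The second produces a pair of conjugate times.
\end{proof}

\begin{Remark}
The skew part of $(\nabla E)^\perp$ is, up to a constant factor, the restriction of $d\theta$ to $\dot c^\perp$. Since $B_\mu$ is symmetric, $d\theta$ vanishes along $\gamma$ in our examples, and the Jacobi equation along $\gamma$ has the same form as a Riemannian one. The non-real values of $\zeta$, which keep the flow Anosov, occur in the shell $e^{-2/\delta}<|x|<e^{-1/\delta}$. They are not available when $n=2$ or $d\theta=0$.
\end{Remark}

\section{Transitivity in negative curvature}

In this section we prove:

\begin{Theorem}\label{thm:trans}
Let $(M,g)$ be a closed manifold of dimension $n\geqslant 3$ with sectional curvature at most $-1$, and suppose $|E|<1$ everywhere. If the Gaussian thermostat of $E$ is Anosov, then it is topologically orbit equivalent to the geodesic flow of $g$. In particular, it is transitive.
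\end{Theorem}

We keep these hypotheses throughout. Let $\wM$ be the universal cover and $\Gamma$ the deck group. For $s\in[0,1]$, let $\phi^s$ be the thermostat of $sE$, as well as its lift to $S\wM$. Thus $\phi^0$ is the geodesic flow and $\phi^1=\phi$. We do not assume that the intermediate flows are Anosov. Fix $\kappa\in(0,1)$ with $|E|\leqslant\kappa$ and put $\nu=\sqrt{1-\kappa^2}$.

\subsection{Comparing trajectories with geodesics}
We start with a classical comparison argument.

\begin{Lemma}\label{lem:quasi}
Let $c$ be a trajectory of $sE$ in $\wM$ and let $t_0\in\R$. The derivative of $t\mapsto d(c(t_0),c(t))$ is at least $\nu$ for $t>t_0$ and at most $-\nu$ for $t<t_0$.
\end{Lemma}

\begin{proof}
Let $f=d(c(t_0),\cdot)$ and $u=df(\dot c)$. Away from $c(t_0)$, Hessian comparison gives $\nabla^2f\geqslant g-df\otimes df$. The acceleration of $c$ is normal to $\dot c$ and has norm at most $\kappa$, so
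\[
\dot u\geqslant(1-u^2)-\kappa\sqrt{1-u^2}.
\]
The right hand side is positive when $|u|<\nu$. Since $u\to1$ as $t\downarrow t_0$, the function $u$ cannot drop below $\nu$ for $t>t_0$. In particular $c$ does not return to $c(t_0)$. The case $t<t_0$ follows by reversing time.
\end{proof}

Hence $\nu|t-t'|\leqslant d(c(t),c(t'))\leqslant|t-t'|$. By the stability of quasi-geodesics~\cite[III.H]{BH}, the curve $c$ has distinct endpoints $c(\pm\infty)$ in the ideal boundary, and these depend continuously on $(s,\dot c(0))$. Moreover, $c$ stays within a distance $\Delta=\Delta(\kappa)$ of the geodesic joining them.

Let $b$ be a Busemann function of $c(+\infty)$. It is of class $C^2$~\cite{HI}, and $\nabla b$ is the limit of the gradients of $d(c(t_0),\cdot)$ as $t_0\to\infty$. So Lemma~\ref{lem:quasi} gives
\begin{equation}\label{eq:busemann}
-1\leqslant db(\dot c)\leqslant-\nu.
\end{equation}

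For $v\in S\wM$, let $c$ be the trajectory of $E$ with $\dot c(0)=v$. Consider the oriented geodesic from $c(-\infty)$ to $c(+\infty)$. We define $h(v)$ to be its unit tangent vector at the point where $b=b(\pi v)$. The map $h:S\wM\to S\wM$ is continuous and $\Gamma$-equivariant, and $d(\pi v,\pi h(v))\leqslant2\Delta$. By~\eqref{eq:busemann} it maps each orbit of $\phi$ homeomorphically onto an orbit of $\phi^0$, preserving the direction of time. Parametrising each orbit of $\phi$ by the decrease of its Busemann function, we obtain a continuous $\Gamma$-equivariant flow $\psi$ with
\[
h\circ\psi_t=\phi^0_t\circ h.
\]
We also write $h$ for the induced map of $SM$. We have to show that it is bijective.

\subsection{Counting closed orbits}
Given $\eta\in\Gamma$, we say that the orbit of $v\in S\wM$ under $\phi^s$ is \textit{$\eta$-periodic} if $\phi^s_T(v)=\eta v$ for some $T>0$. By Lemma~\ref{lem:quasi} this forces $\eta\neq1$.

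\begin{Proposition}\label{prop:unique}
For every $\eta\in\Gamma\setminus\{1\}$, the flow $\phi$ has exactly one $\eta$-periodic orbit in $S\wM$.
\end{Proposition}

\begin{proof}
Let $L>0$ be the translation length of $\eta$, and let $b$ be a Busemann function of its attracting fixed point, so that $b\circ\eta=b-L$. The hypersurface
\[
\Sigma=\{v\in S\wM:\ b(\pi v)=0,\ db(v)<0\}
\]
is transversal to every $\phi^s$. Let $\mathcal O\subset[0,1]\times\Sigma$ be the set of $(s,v)$ for which there is $T>0$ with $b(\pi\phi^s_Tv)=-L$ and $db(\phi^s_tv)<0$ for $0\leqslant t\leqslant T$. This set is open, and $T$ is a $C^1$ function on it. For $(s,v)\in\mathcal O$ put
\[
f_s(v)=\eta^{-1}\phi^s_T(v)\in\Sigma.
\]

A fixed point of $f_s$ lies on an $\eta$-periodic orbit. Conversely, an $\eta$-periodic orbit of $\phi^s$ has the same endpoints as the oriented axis of $\eta$. By~\eqref{eq:busemann} it meets $\{b\circ\pi=0\}$ exactly once, and it does so at a fixed point of $f_s$. Consequently $\{(s,v)\in\mathcal O:f_s(v)=v\}$ is the set of all $(s,v)\in[0,1]\times S\wM$ such that
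\[
b(\pi v)=0\qquad\text{and}\qquad\phi^s_T(v)=\eta v\ \text{ for some }T\in[L,L/\nu].
\]
This set is closed. It is compact, because $\pi v$ lies within $2\Delta$ of the point where the axis meets $\{b=0\}$. By homotopy invariance of the fixed point index~\cite[VII.5]{Do}, the total index of $f_s$ does not depend on $s$. The map $f_0$ has a single fixed point, which is hyperbolic. So the total index is $\pm1$.

At a fixed point $v$ of $f_1$, the derivative $df_1$ is conjugate to the hyperbolic map $G=\eta^{-1}\circ\Psi_T$ of $\Q_v$. The fixed points are therefore isolated, and the index of $v$ is
\[
\operatorname{sign}\det(\Id-G)=(-1)^{\operatorname{rank}\Q^u}\operatorname{sign}\det\big(G|_{\Q^u_v}\big).
\]
Since $n\geqslant3$, the manifold $S\wM$ is simply connected, so the lift of $\Q^u$ is orientable. The cocycle preserves its orientation. Hence the last sign only records whether $\eta$ preserves this orientation, and it is the same for all fixed points. As the indices add up to $\pm1$, there is exactly one fixed point.
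\end{proof}

\subsection{The orbit equivalence}
An \textit{$(\eta,\eps)$-chain through $v\in S\wM$} is a finite sequence of orbit segments of $\phi$ with the following properties. Each segment has duration at least $1$, and one of them contains $v$. Each segment ends within $\eps$ of the start of the next, and the last ends within $\eps$ of the image under $\eta$ of the start of the first.

We use the shadowing theorem for periodic pseudo-orbits of an Anosov flow~\cite[Chapter 5]{FH}, lifted from $SM$ to $S\wM$. It says that for every $\eps'>0$ there is $\eps>0$ such that every $(\eta,\eps)$-chain lies within $\eps'$ of an $\eta$-periodic orbit.

\begin{Lemma}\label{lem:fibres}
Let $v,w\in S\wM$ satisfy $h(v)=h(w)$.
\begin{itemize}
\item[(i)] Suppose that for every $\eps>0$ there is $\eta\in\Gamma$ admitting an $(\eta,\eps)$-chain through $v$ and one through $w$. Then $v=w$.
\item[(ii)] In any case, $\liminf d(\psi_tv,\psi_tw)=0$ both as $t\to\infty$ and as $t\to-\infty$.
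\end{itemize}
\end{Lemma}

\begin{proof}
(i) The two chains are shadowed by $\eta$-periodic orbits, which coincide by Proposition~\ref{prop:unique}. Letting $\eps\to0$, we find $v_j\to v$ and times $\tau_j$ with $\phi_{\tau_j}(v_j)\to w$. The $\tau_j$ are bounded by Lemma~\ref{lem:quasi}, so $w$ lies on the orbit of $v$. Since $h$ is injective on orbits, $v=w$.

(ii) Let $\mathcal P$ be the quotient of $\{(v',w'):h(v')=h(w')\}$ by the diagonal action of $\Gamma$. It is compact, because $d(\pi v',\pi w')\leqslant4\Delta$ for such pairs. The flow $\psi\times\psi$ acts on $\mathcal P$, and $d(v',w')$ is a continuous function on it. The $\omega$-limit set of $[v,w]$ contains a minimal set, and hence a forward recurrent point $[v',w']$. So there are $T_j\to\infty$ and $\eta_j\in\Gamma$ with
\[
d(\psi_{T_j}v',\eta_jv')\to0\qquad\text{and}\qquad d(\psi_{T_j}w',\eta_jw')\to0.
\]
By (i) we have $v'=w'$. This proves the assertion for $t\to\infty$. The same argument applies to the $\alpha$-limit set.
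\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
By the spectral decomposition theorem~\cite[Chapter 5]{FH}, the closure of the set of periodic points of $\phi$ in $SM$ is a disjoint union of compact transitive invariant sets $\Lambda_1,\dots,\Lambda_k$, and it contains every chain recurrent point. By Proposition~\ref{prop:unique}, the closed set $\bigcup_ih(\Lambda_i)$ contains all closed orbits of the geodesic flow. Hence it is all of $SM$. The geodesic flow has a dense orbit, so after renumbering $h(\Lambda_1)=SM$. In particular $h$ is surjective.

Let $v\in S\wM$ be a lift of a point of $\Lambda_j$. There is a lift $w$ of a point of $\Lambda_1$ with $h(w)=h(v)$. By Lemma~\ref{lem:fibres}(ii), the sets $\Lambda_j$ and $\Lambda_1$ are at distance zero, so $j=1$. Thus every orbit has both limit sets in the transitive set $\Lambda_1$. It follows that every point is chain recurrent. Hence $\Lambda_1=SM$ and $\phi$ is transitive.

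Finally, let $v,w\in S\wM$ satisfy $h(v)=h(w)$, and let $\eps>0$. By Lemma~\ref{lem:fibres}(ii) there are $t_-<-1$ and $t_+>1$ with $d(\psi_{t_\pm}v,\psi_{t_\pm}w)<\eps$. By transitivity there are $\eta\in\Gamma$ and an orbit segment of duration at least $1$ which starts within $\eps$ of $\psi_{t_+}v$ and ends within $\eps$ of $\eta\psi_{t_-}v$. Append it to $\psi_{[t_-,t_+]}(v)$ and to $\psi_{[t_-,t_+]}(w)$. This gives $(\eta,2\eps)$-chains through $v$ and through $w$, so $v=w$ by Lemma~\ref{lem:fibres}(i).

By equivariance, $h$ is also injective on $SM$. It is therefore a homeomorphism of $SM$ which takes the oriented orbits of $\phi$ to those of the geodesic flow.
\end{proof}

\begin{Remark}
The form of the force in~\eqref{eq:thermostat} entered the proof only through its norm. Theorem~\ref{thm:trans} therefore holds for every Anosov flow on $SM$ given by $D\dot c/dt=\lambda(\dot c)$, where $\lambda$ is smooth, $\lambda(v)\perp v$ and $|\lambda|<1$.
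\end{Remark}

\end{document}
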